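\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\emptyset{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ckh}{\mathcal{C}\mathrm{Kh}}
\newcommand{\kh}{\mathrm{Kh}}
\newcommand{\kj}{\mathrm{KJ}}
\newcommand{\rc}{\widetilde{\mathcal{C}}}
\newcommand{\rkh}{\widetilde{\mathrm{Kh}}}
\DeclareMathOperator{\rk}{rk}

\title{Relative Khovanov-Jacobsson Classes and the Skein Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sundberg and Swann showed that relative Khovanov-Jacobsson classes distinguish the two standard slices of $9_{46}$, even up to local knotting, and extended this to the pretzel knots $P(n,-n,n)$ and their connected sums. We give a proof in which no Khovanov cycle is written down for these knots. Each class comes from a map in the skein exact triangle, and the two are separated by comparing the ranks of two reduced Khovanov homology groups. For $9_{46}$, the comparison is $9>8$.
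\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{Kho00} attached a homomorphism to every link cobordism, and Jacobsson \cite{Jac04} proved that a boundary-preserving isotopy changes it by at most a sign. For a closed connected surface this map sees only the genus \cite{Ras05,Tan06}. Sundberg and Swann \cite{SS22} found that more survives when the surface has boundary. They associated to $\Sigma\colon\emptyset\to L$ its \textit{relative Khovanov-Jacobsson class}
$$\kj_\Sigma=\pm\kh(\Sigma)(1)\in\kh(L),$$
and showed that it takes different values on the two standard slices of $9_{46}=P(3,-3,3)$. Since the class ignores connected sums with knotted $2$-spheres, the slices remain distinct after such \textit{local knotting}. By the same method, the $k$-fold connected sum of $P(n,-n,n)$ has at least $2^k$ slices that are distinct in this sense, for all odd $n$ with $|n|>1$.

In this paper, we prove these statements by an exact sequence and a rank count. Both slices of $P(n,-n,n)$ arise from negative crossings, one in each outer column. The skein triangle at the left crossing supplies a map that kills the left class, by exactness. If this map also killed the right class, then the reduced Khovanov homology of $P(n-1,-n,n)$ would inject into that of $P(n-1,-n,n-1)$. This is impossible, because the first has rank at least $n^2$ and the second has rank at most $n^2-1$.

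Several proofs are already known. The original one \cite[Theorem 6.3]{SS22} calculates both cycles from movies, applies \textit{trim maps} to remove a column, and checks that the surviving enhanced state is not a boundary. The shortest that we know is the dual argument of Hayden and Sundberg \cite[Section 3]{HS24}, who choose a cycle for the mirror knot and follow it through the Reidemeister I and II maps of a movie. Lipshitz and Sarkar \cite{LS22b} use a strong inversion and annular Khovanov homology, and Sano \cite{San26} distinguishes the slices of $P(-n,n,-n)$ with an equivariant Rasmussen invariant. The slices of $9_{46}$ can also be distinguished without Khovanov homology, by Alexander modules \cite{CP21,MP20}.

The proof below has no distinguishing cycle to find and no enhanced state to follow through a movie. Of the Reidemeister maps, it uses the formula for one negative curl; the others enter only as isomorphisms. The argument is the same for every $n$, and it yields linear independence of the classes, which passes to connected sums by the K\"unneth formula. In exchange we use reduced homology and the fact that its rank is at least the determinant.

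Two ingredients come from \cite{SS22}: the map of a negatively twisted band, and the idea of killing one class by trimming a crossing. Our rank estimate follows the resolution by which Champanerkar and Kofman \cite{CK09} show that $P(n-1,-n,n-1)$ is quasi-alternating, together with the use of the skein triangle in \cite{MO08}. What we believe to be new is that this estimate can replace the calculation of the classes.

Section \ref{background} collects the standard facts that we use, and Section \ref{calculating} contains two short calculations. Section \ref{sliceness}, which is independent of the main theorem, recovers the sliceness obstruction of \cite{SS22}. We conclude in Section \ref{isotopy} with local knotting, the main theorem (Theorem \ref{main}), and its corollaries. Results of \cite{SS22} are numbered as in the arXiv version of March 2021, and none of them is assumed.

\section{Background on Khovanov Homology}\label{background}

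In this section, we fix conventions and state the results that we quote.

\subsection{Cobordism Maps}\label{maps}
The Khovanov complex $\ckh(D)$ of an oriented diagram \cite{Kho00,BN02} is generated over $\Z$ by \textit{enhanced states}: each crossing is $0$- or $1$-smoothed, and each resulting loop is labeled by $1$ or $x$ in $A=\Z[x]/(x^2)$. If $D$ has $n_\pm$ positive and negative crossings, an enhanced state has gradings
$$h=\#\{1\text{-smoothings}\}-n_-,\qquad q=\#\{1\text{-labels}\}-\#\{x\text{-labels}\}+h+n_+-n_-.$$
The oriented smoothing of a negative crossing is its $1$-smoothing.

A movie of a smooth, oriented cobordism $\Sigma\subset\R^3\times[0,1]$ induces a map $\kh(\Sigma)$ of bidegree $(0,\chi(\Sigma))$, which up to sign depends only on the boundary-preserving isotopy class of $\Sigma$ \cite{Jac04,BN05}. A birth adds a $1$-labeled loop, a saddle that merges two loops multiplies their labels, and a Reidemeister move induces a bigraded isomorphism on homology. The Reidemeister I move that creates a negative curl acts by $1$-smoothing the new crossing and labeling the small loop by $1$ \cite[Section 4.3]{BN05}. We view surfaces in the $4$-ball as cobordisms from $\emptyset$, and call a disk bounded by a knot a \textit{slice}.

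The next theorem is needed only for sliceness and local knotting, where \cite{SS22} also quotes it.

\begin{theorem}[\cite{Ras05,Tan06}]\label{closed}
A closed, connected, oriented surface of genus $1$ induces multiplication by $\pm2$ on $\kh(\emptyset)=\Z$.
\end{theorem}

\subsection{Reduced Homology}\label{reduced}
Mark a point of $D$ away from the crossings. Multiplying the label of the marked loop by $x$ makes $\ckh(D)$ a complex of $A$-modules, whose homotopy type depends only on the oriented link and its marked component \cite{Kho00,Kho03}. The \textit{reduced complex}
$$\rc(D)=\big(\ckh(D)/x\,\ckh(D)\big)\otimes\F$$
has as a basis the enhanced states whose marked loop is $1$-labeled, and we keep their gradings. Write $\rkh(D)$ for its homology and $\rk D$ for the total dimension of $\rkh(D)$. For any diagram of the unknot, $\rkh$ is one-dimensional and lies in $q=1$. For a surface $\Sigma$ whose boundary has diagram $D$, we denote the image of $\kj_\Sigma$ by
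$$\kappa(\Sigma)\in\rkh(D).$$

The graded Euler characteristic of $\rkh$ is, up to a shift and a change of variable, the Jones polynomial \cite{Kho03}. The absolute value of that polynomial at $-1$ is the determinant \cite{Lic97}, so every knot satisfies
\begin{equation}\label{lower}
\rk K\geq\det K.
\end{equation}

\subsection{The Skein Triangle}\label{skein}
Let $D_0$ and $D_1$ be the smoothings of $D$ at a crossing $c$. The enhanced states in which $c$ is $1$-smoothed span a subcomplex $\rc(D_1)$ of $\rc(D)$, with quotient $\rc(D_0)$. Inclusion and projection therefore give an exact sequence
$$\rkh(D_1)\xrightarrow{\ i\ }\rkh(D)\xrightarrow{\ \pi\ }\rkh(D_0),$$
and in particular
\begin{equation}\label{upper}
\rk D\leq\rk D_0+\rk D_1.
\end{equation}
If $c$ is negative, then $D_1$ inherits an orientation, and the grading formulas show that $i$ lowers $q$ by $1$.

\subsection{Pretzel Links}\label{pretzel}
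The standard diagram of $P(a_1,\dots,a_m)$ has $m$ vertical columns, with $a_j$ half-twists in the $j$th. One smoothing of a crossing \textit{shortens} its column by one half-twist. The other \textit{deletes} the column, since the remaining crossings of that column become curls. The link $P(a)$ is an unknot. The link $P(a,b)$ is a two-strand torus link with $|a+b|$ half-twists, so it is an unknot if $a+b=\pm1$ and a two-component unlink if $a+b=0$. The Goeritz matrix \cite[Chapter 9]{Lic97} gives
$$\det P(a,b,c)=|ab+bc+ca|.$$

When $a,b,c$ are odd, the strands in each column are oppositely oriented, so the oriented smoothing is the one that deletes. We take the sign convention of \cite{SS22}: in such a knot, a column with positive parameter consists of negative crossings.

\section{Calculating with the Skein Triangle}\label{calculating}

In this section, we locate the class of a slice in the skein triangle, and then estimate two ranks.

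\subsection{Calculations for Slices Obtained from a Negative Crossing}
Let $D$ be a knot diagram with a negative crossing $c$ such that $D_1$ is a diagram of the two-component unlink. The following movie describes a slice $\Sigma_c$:
\begin{itemize}
\item[(1)] birth two circles, and carry them to $D_1$ by any sequence of Reidemeister moves;
\item[(2)] at the site of $c$, put a negative curl in one arc, and join the curl to the other arc by a saddle.
\end{itemize}
Step (2) restores the crossing $c$; it is the \textit{negative twist-and-glue} move of \cite{SS22}.

\begin{proposition}\label{slice}
We have $\kappa(\Sigma_c)=i(w)$ for a nonzero class $w\in\rkh(D_1)$ with $q(w)=2$.
\end{proposition}
\begin{proof}
Step (1) produces a generator of $\kh^{0,2}(D_1)\cong\Z$. As a complex of $A$-modules, $\ckh(D_1)$ is homotopy equivalent to $A\otimes A$, where this generator is $\pm1\otimes1$. Its image $w$ in reduced homology is therefore nonzero. Step (2) $1$-smooths $c$, adds a $1$-labeled loop, and merges that loop into the other arc. Multiplication by $1$ changes no label, so step (2) induces the inclusion $i$.
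\end{proof}

\subsection{Calculations for Two Pretzel Links}

\begin{proposition}\label{ranks}
For odd $n\geq3$ and any marked points,
$$\rk P(n-1,-n,n-1)\ \leq\ n^2-1\ <\ n^2\ \leq\ \rk P(n-1,-n,n).$$
\end{proposition}
\begin{proof}
The knot $P(n-1,-n,n)$ has determinant $n^2$, so the last inequality is \eqref{lower}. For the first, we shorten a column one crossing at a time. By \eqref{upper}, each step costs at most the rank of the link in which that column is deleted. Thus
\begin{align*}
\rk P(n-1,-n,n-1)&\leq\rk P(n-1,-n,0)+(n-1)\rk P(n-1,-n),\\
\rk P(n-1,-n,0)&\leq\rk P(1,-n,0)+(n-2)\rk P(-n,0),\\
\rk P(-n,0)&\leq\rk P(-1,0)+(n-1)\rk P(0).
\end{align*}
Here $P(n-1,-n)$, $P(-1,0)$ and $P(0)$ are unknots, and $P(1,-n,0)$ is $P(-n,0)$ with a curl. From bottom to top, the three bounds are $n$, then $(n-1)n$, then $(n-1)n+(n-1)=n^2-1$.
\end{proof}

\section{Obstructing Sliceness of Knots}\label{sliceness}

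For completeness, we recover Theorems 5.1 and 5.2 of \cite{SS22}. The first proof is theirs. In the second, the usual grading bound for a positive diagram replaces their calculation of the cycle.

\begin{theorem}\label{nonzero}
If $K$ is slice and $\Sigma\colon\emptyset\to K$ is connected with genus $g\leq1$, then $\kj_\Sigma\neq0$.
\end{theorem}
\begin{proof}
Add $1-g$ handles to a slice of $K$, and view the result as a cobordism $K\to\emptyset$. Its union with $\Sigma$ is a torus, so it sends $\kj_\Sigma$ to $\pm2$ by Theorem \ref{closed}.
\end{proof}

\begin{corollary}
A pretzel knot $P(a,b,c)$ whose parameters are odd and share a sign is not slice.
\end{corollary}
\begin{proof}
After mirroring if necessary, all $N=|a|+|b|+|c|$ crossings are positive. The only smoothing with $h=0$ is then the oriented one, which has $N-1$ loops, so every generator with $h=0$ has $q\geq1$. The class of the genus $1$ Seifert surface lies in $\kh^{0,-1}=0$, and Theorem \ref{nonzero} applies.
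\end{proof}

\section{Obstructing Boundary-Preserving Isotopy of Slices}\label{isotopy}

\subsection{Local Knotting}
Call two surfaces \textit{equivalent} if they are related by a sequence of boundary-preserving isotopies and additions or removals of connected summands that are knotted $2$-spheres. The next statement is \cite[Theorem 6.1]{SS22}. We give their argument, reduced to the one case of it that is needed.

\begin{theorem}\label{local}
Equivalent surfaces have the same class $\kj$, and hence the same class $\kappa$.
\end{theorem}
\begin{proof}
Let $S$ be a $2$-knot. Push down the point of $\Sigma$ at which $\Sigma\#S$ is formed, until it is the lowest minimum. Then $\Sigma=W\circ E$ and $\Sigma\#S=W\circ E'$, where $E$ is the birth of a crossingless unknot $U$ and $E'$ is another slice of $U$. Since $\kh^{0,1}(U)$ is generated by the label $1$, we have $\kh(E')=m\,\kh(E)$ for an integer $m$. Capping both disks with the same punctured torus gives $2m=\pm2$, by Theorem \ref{closed}. Hence $m=\pm1$, and applying $\kh(W)$ finishes the proof.
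\end{proof}

\subsection{Obstructing Equivalence of Slices for $P(n,-n,n)$}
Let $n\geq3$ be odd, and let $D$ be the standard diagram of $P(n,-n,n)$, marked on its outermost top arc. Choose any crossing $c_\ell$ in the left column and any crossing $c_r$ in the right column. Both are negative, and $1$-smoothing either one leaves a two-component unlink. We obtain slices $\Sigma_\ell=\Sigma_{c_\ell}$ and $\Sigma_r=\Sigma_{c_r}$. Played backward, each movie performs a band move across an outer column and caps off the unlink, so these are the slices considered in \cite{SS22}.

\begin{theorem}\label{main}
For odd $n\geq3$, the classes $\kappa(\Sigma_\ell)$ and $\kappa(\Sigma_r)$ are linearly independent. In particular, $\kj_{\Sigma_\ell}\neq\pm\kj_{\Sigma_r}$, and $\Sigma_\ell$ and $\Sigma_r$ are inequivalent slices of $P(n,-n,n)$.
\end{theorem}
\begin{proof}
For $s,t\in\{0,1,*\}$, form $D_{st}$ by $s$-smoothing $c_\ell$ and $t$-smoothing $c_r$, where $*$ leaves a crossing alone. Put $H_{st}=\rkh(D_{st})$. The diagrams $D_{11}=P(-n)$ and $D_{01}=P(n-1,-n)$ represent unknots, while
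$$D_{0*}=P(n-1,-n,n),\qquad D_{00}=P(n-1,-n,n-1).$$
The skein triangles at $c_\ell$ and $c_r$ give a diagram whose rows and right-hand column are exact:
\begin{center}
\begin{tikzcd}
H_{11}\arrow[r,"i_\ell"] & H_{*1}\arrow[r,"\pi_\ell"]\arrow[d,"i_r"'] & H_{01}\arrow[d,"i_r"]\\
H_{1*}\arrow[r,"i_\ell"] & H_{**}\arrow[r,"\pi_\ell"] & H_{0*}\arrow[d,"\pi_r"]\\
 & & H_{00}
\end{tikzcd}
\end{center}
The square commutes, since both composites simply discard the states in which $c_\ell$ is $1$-smoothed.

By Proposition \ref{slice}, the class $\kappa(\Sigma_\ell)$ lies in the image of $i_\ell$. Thus $\pi_\ell\,\kappa(\Sigma_\ell)=0$.

By the same proposition, $\kappa(\Sigma_r)=i_r(w)$ for a nonzero $w\in H_{*1}$ with $q(w)=2$. The group $H_{11}$ lies in $q=1$, so its image in $H_{*1}$ lies in $q=0$ and does not contain $w$. Therefore $\pi_\ell(w)$ is nonzero, and it spans the one-dimensional space $H_{01}$. If $i_r$ killed this element, then $\pi_r\colon H_{0*}\to H_{00}$ would be injective, contrary to Proposition \ref{ranks}. Thus
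$$\pi_\ell\,\kappa(\Sigma_r)=i_r\pi_\ell(w)\neq0.$$

Exchanging the two outer columns in this argument shows that $\pi_r\colon H_{**}\to H_{*0}$ kills $\kappa(\Sigma_r)$ but not $\kappa(\Sigma_\ell)$. The classes are therefore linearly independent, and the slices are inequivalent by Theorem \ref{local}.
\end{proof}

\begin{remark}
For $9_{46}$, the knot $D_{0*}$ is $8_{20}$, as noted in \cite[Section 7]{LS22a}. It has determinant $9$, whereas $D_{00}=P(2,-3,2)$ can be resolved into $8$ unknots.
\end{remark}

\begin{corollary}\label{sums}
Let $n_1,\dots,n_k\geq3$ be odd, and choose $\Sigma_\ell$ or $\Sigma_r$ for each summand of
$$P(n_1,-n_1,n_1)\,\#\cdots\#\,P(n_k,-n_k,n_k).$$
The $2^k$ resulting boundary connected sums have linearly independent classes $\kappa$. They therefore have distinct relative Khovanov-Jacobsson classes and are pairwise inequivalent.
\end{corollary}
\begin{proof}
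Let $\Sigma$ and $\Sigma'$ be slices whose boundary diagrams $D$ and $D'$ are marked on outermost arcs, both oriented clockwise. A movie of $\Sigma\natural\Sigma'$ plays the two movies side by side and then joins the marked arcs by a saddle. Mark $D\#D'$ on one of the two new arcs. In every state the saddle merges the two marked loops, so it induces a chain map
$$\rc(D)\otimes\rc(D')\longrightarrow\rc(D\#D')$$
that is a bijection on bases; this is the connected sum formula of \cite{Kho03}. It identifies $\rkh(D\#D')$ with $\rkh(D)\otimes\rkh(D')$, and $\kappa(\Sigma\natural\Sigma')$ with $\kappa(\Sigma)\otimes\kappa(\Sigma')$. By induction, our $2^k$ classes are the tensor products formed from $k$ pairs of vectors. Each pair is linearly independent by Theorem \ref{main}, so the products are linearly independent. Now apply Theorem \ref{local}.
\end{proof}

\begin{corollary}
For odd $n$ with $|n|>1$ and every $k\geq1$, the knot $\#_k\,P(n,-n,n)$ has at least $2^k$ pairwise inequivalent slices.
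\end{corollary}
\begin{proof}
For $n>0$, this is Corollary \ref{sums}. A reflection of the $4$-ball replaces $n$ by $-n$ and preserves equivalence of slices.
\end{proof}

\end{document}
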